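\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\bfseries\centering}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\step}[1]{\medskip\noindent{\bfseries\slshape #1}\ }

\begin{document}

\begin{center}
{\bf\Large Unbounded Growth in Nonlinear Resonant Scattering}
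\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
This work concerns the long-time dynamics of the Shipman--Venakides model, in which a plane wave on a Schr\"odinger transmission line strikes a point mass attached to a Kerr oscillator. Such a system is expected to settle into a harmonic scattering state. We prove that the wave can instead pump a trapped mode forever. For all positive values of the parameters, there is an open set of finite-energy perturbations for which the amplitude of the oscillator grows as $t^{1/18}$ and that of the line as $t^{1/6}$, with explicit constants, while the Fano anomaly disappears from the transmission. For weak nonlinearity this behavior is typical. Every solution that starts in a fixed neighborhood of the harmonic state either converges to it or obeys these power laws, and the second alternative holds on an open dense subset. Thus the limiting amplitude principle fails generically, however weak the incident wave. No spectral or Fermi golden rule hypothesis is made.
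}}

\vspace{3ex}
\hrule

\section{Introduction of the driven model}

An oscillator attached to an infinite medium radiates, and one expects radiation to erase the memory of its initial state. This was shown by Lamb~\cite{Lamb} for a linear oscillator on a string, and Komech~\cite{Komech} proved relaxation to equilibrium for a nonlinear one. When a periodic wave is aimed at the oscillator, the corresponding expectation is the {\em limiting amplitude principle}: the motion should converge to a periodic scattering state. Dudnikova~\cite{Dudnikova} proved this for the nonlinear Lamb system under conditions on the force. There d'Alembert's formula reduces the problem to an ordinary differential equation with friction. A dispersive medium allows no such reduction.

Dispersive media with Kerr resonators are the usual setting for nonlinear Fano resonance and bistable transmission~\cite{MMFK}. Mathematical work on them, from that of Shipman and Venakides~\cite{SV} to that of Ammari, Gorea and Li~\cite{AGL}, deals with time-harmonic states or with the linearization about them. Malomed and Azbel~\cite{MA} found that such states can be unstable, and Miroshnichenko~\cite{Miro} observed a growing defect amplitude in simulations of a discrete Fano system. We know of no theorem that determines where such an instability leads. The nonlinear long-time theory of \cite{BKKS,GNT,KK,SW} treats systems with no incident wave, in which conservation laws keep the solution bounded.

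We take up this question in the model of \cite{SV},
\begin{equation}\label{system}
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
iu_t=-u_{xx},\quad x\neq0, & \text{(transmission line)}\\
i\dot y=\gamma z-\big(u_x(0^+,t)-u_x(0^-,t)\big),\quad y=u(0,t),\quad & \text{(point mass)}\\
i\dot z=E_0z+\gamma y+\lambda|z|^2z, & \text{(resonator)}
\end{array}
\end{equation}
with incident wave $Je^{i(\sqrt\omega x-\omega t)}$. The numbers $E_0,\gamma,\lambda,J,\omega$ are positive, and the strength of the nonlinearity is $\mu=\lambda J^2$. Shipman and Venakides computed the harmonic scattering solutions and their bifurcations. They asked how these solutions respond to perturbations of finite energy, and studied that question by linearization.

The present work proves that the response can be unbounded. We call solutions that obey the power laws of Table~\ref{table} {\em runaway solutions}. Theorem~\ref{thm:runaway} shows that, for all parameters, they fill an open set of initial states. Theorem~\ref{thm:fate} describes, for small $\mu$, every solution that starts near the harmonic one. It either returns or runs away, and those that return form a nowhere dense set. This differs from the linear stability asserted in \cite{SV}, for a reason explained in section~\ref{sec:fate}.

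\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
intensity $\lambda|z|^2$ & amplitude $\sqrt\lambda\,|y|$ & width of trapped field & transmission at $\omega$\\
\hline\hline
$(Kt)^{1/9}$ & $\gamma^{-1}(Kt)^{1/6}$ & $2\gamma^{-2}(Kt)^{1/9}$ & $4/(\omega+4)$\\
\hline
\end{tabular}
\caption{\small Asymptotics of a runaway solution as $t\to\infty$. The constant $K$, given in \eqref{R1}, depends neither on the initial state nor on $E_0$. The limiting transmission is that of the line without the resonator.}
\label{table}
\end{table}

The mechanism is four-wave mixing. Below its continuous spectrum the system has a trapped mode, of some frequency $-\kappa^2$. The nonlinearity converts two incident quanta into one trapped quantum and one of frequency $2\omega+\kappa^2$. The latter escapes, so the process is irreversible. We show that its rate is positive at every amplitude, and that the solution follows the family of trapped modes all the way to infinity.

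Several of our tools come from the stability theory of solitary waves. Transfer to a ground state at a rate given by a nonlinear Fermi golden rule is familiar from Soffer and Weinstein~\cite{SW}, and the rule goes back to Sigal~\cite{Sigal}. We use a refined profile in the spirit of Cuccagna and Maeda~\cite{CM}, the orthogonality conditions of Gustafson, Nakanishi and Tsai~\cite{GNT}, and a Lyapunov functional of Weinstein's type~\cite{Weinstein}. Frequencies in the continuum are bounded by the energy, as in Komech and Komech~\cite{KK}. The new ingredients are a convexity argument that verifies the golden rule at all amplitudes, and decay and energy estimates that remain uniform as the amplitude tends to infinity.

\section{Harmonic solutions and two-frequency profiles}\label{sec:profiles}

Without the resonator, the incident wave multiplied by $\sqrt\lambda$ produces the field
\[
u^0=\sqrt\mu\,\big(e^{i\sqrt\omega x}+(B_0-1)e^{i\sqrt\omega|x|}\big)e^{-i\omega t},
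\qquad B_0=\frac{2i}{\sqrt\omega+2i}.
\]
Put $U=\sqrt\lambda\,(u,y,z)-(u^0,u^0|_{x=0},0)$. From here on $u,y,z$ denote the components of $U$, except in \eqref{R1}--\eqref{R3} and in the statements of the two theorems. System \eqref{system} becomes
\begin{equation}\label{main}
i\dot U=\LL U+\big(g(z)+f\big)\bz,\qquad g(z)=|z|^2z,\qquad f(t)=\gamma\sqrt\mu\,B_0e^{-i\omega t},
\end{equation}
in which $\by=(0,1,0)$, $\bz=(0,0,1)$, and
\[
\LL(u,y,z)=\big(-u_{xx},\ \gamma z-u_x(0^+)+u_x(0^-),\ E_0z+\gamma y\big).
\]
The operator $\LL$ is self-adjoint in $\HH=L^2(\mathbb R)\oplus\mathbb C^2$. Its form domain is
\[
X=\{(u,y,z):u\in H^1(\mathbb R),\ y=u(0)\},
\]
and its domain consists of those elements of $X$ with $u\in H^2(\mathbb R\setminus\{0\})$. The inner product $(\cdot,\cdot)$ of $\HH$ is linear in the first slot. Its real part, and that of the inner product of $\mathbb C$, is written $\ip\cdot\cdot$.

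With $\sqrt\Omega=i\sqrt{|\Omega|}$ for $\Omega<0$, define
\[
m(\Omega)=\Omega-E_0-\frac{\gamma^2}{\Omega+2i\sqrt\Omega},\qquad
\be(\Omega)=\Big(\frac{\gamma e^{i\sqrt\Omega|x|}}{\Omega+2i\sqrt\Omega},\ \frac{\gamma}{\Omega+2i\sqrt\Omega},\ 1\Big),
\]
so that $(\Omega-\LL)\be(\Omega)=m(\Omega)\bz$. For $\Omega>0$,
\begin{equation}\label{Imm}
\Im m(\Omega)=\frac{2\gamma^2}{\sqrt\Omega\,(\Omega+4)}>0.
\end{equation}
On $\Omega<0$ the function $m$ is real and increases from $-\infty$ to $\infty$. It is convex there, because $|\Omega|+2\sqrt{|\Omega|}$ is positive and concave.

The harmonic solutions are
\begin{equation}\label{harmonic}
U_*=Z_*e^{-i\omega t}\be(\omega),\qquad \big(m(\omega)-|Z_*|^2\big)Z_*=f(0).
\end{equation}
Taking moduli gives the cubic equation of \cite{SV}. Since $|Z_*|\Im m(\omega)\le|f|$, there is only one solution when $\mu$ is small.

We consider solutions with $U-U_*\in C(\mathbb R;X)$. The nonlinearity is smooth and $\bz$ lies in the domain of $\LL$, so the problem is locally well posed in $X$ and in that domain. Also $\frac d{dt}|z|\le\gamma|y|+|f|$, while the $L^2\oplus\mathbb C$ norm of the first two components of $U-U_*$ grows at a rate at most $\gamma(|z|+|Z_*|)$. By Gronwall's inequality solutions are global in both time directions, and the flow consists of homeomorphisms of $X$. The odd part of $u$ is a free wave in $H^1(\mathbb R)$. It tends to zero uniformly and affects neither $y$ nor $z$. We therefore take all fields to be even.

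For $b\in\mathbb C$ we write
\[
a=|b|,\qquad A=1+a,\qquad \epsilon=|f|A^{-3}.
\]
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $E_0,\gamma,\omega$ and an upper bound for $|f|$, {\em but never on $a$}. The symbol $\partial_b$ denotes the real derivative on $\mathbb C=\mathbb R^2$.

\subsection{Trapped modes}

Let $\kappa_0(a)>0$ solve $m(-\kappa_0^2)=a^2$. Then $\kappa_0\asymp A^{-2}$ and $-d\kappa_0/d(a^2)\asymp A^{-4}$, and $\kappa_0\sim\gamma^2/(2a^2)$ as $a\to\infty$. Put
\[
\bp_a=\be(-\kappa_0^2),\qquad \bq_a=\partial_a(a\bp_a),\qquad Q_b=b\,\bp_a.
\]
The trapped mode $e^{i\kappa_0^2t}Q_b$ solves \eqref{main} with $f=0$. Both $\bp_a$ and $\bq_a$ have last component $1$. The field of $\bq_a$ is that of $\bp_a$ multiplied by $c_1+c_2\kappa_0|x|$, where $c_1\ge1$ and $c_2\ge0$ are bounded, and $(c_1,c_2)\to(3,2)$ as $a\to\infty$. Hence
\begin{equation}\label{mass}
M(a):=(\bp_a,\bq_a)\asymp\|\bp_a\|^2\asymp A^6,\qquad M\sim 8a^6/\gamma^4\quad(a\to\infty).
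\end{equation}

\subsection{The profile and its gain}

The incident wave combines with a trapped mode of frequency $-\kappa^2$ to produce the frequencies
\[
\Omega_n=-\kappa^2+n(\omega+\kappa^2).
\]
We retain amplitudes $z_n$ for $|n|\le4$, with $z_0=b$, and put $g_n=\sum_{j-k+l=n}z_j\bar z_kz_l$. Given $(b,f)\in\mathbb C^2$, we seek the other $z_n$, together with $\kappa>0$ and a real {\em gain} $\Gamma$, such that
\begin{equation}\label{profile}
m(\Omega_n)z_n=g_n+f\delta_{n1}-i\Gamma b\,\delta_{n0},\qquad|n|\le4.
\end{equation}

\begin{lemma}\label{lem:profile}
For $\epsilon$ sufficiently small, \eqref{profile} has a solution that is smooth in $(b,f)$. The numbers $\kappa$ and $\Gamma$ depend only on $a$ and $|f|$, and
\begin{equation}\label{equiv}
z_n(e^{i\alpha}b,e^{i\alpha'}f)=e^{i(1-n)\alpha+in\alpha'}z_n(b,f).
\end{equation}
One has $-\partial\kappa/\partial(a^2)\asymp A^{-4}$ and, for each $j\ge0$,
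\[
|\partial_b^jz_n|\lesssim A^{1-j}\epsilon^{|n|},\qquad
|\partial_b^j(\kappa-\kappa_0)|\lesssim A^{-2-j}\epsilon^2,\qquad
|\partial_b^j\Gamma|\lesssim A^{-j}\epsilon^4.
\]
The gain is positive at every amplitude:
\begin{equation}\label{gain}
\boxed{\ \Gamma\asymp\epsilon^4,\qquad \Gamma\sim\frac{|f|^4\Im m(2\omega)}{81\,a^{12}}\quad(a\to\infty).\ }
\end{equation}
\end{lemma}

\begin{proof}
Write $m_n=m(\Omega_n)$. For $f=0$ there is the solution $\kappa=\kappa_0$, $\Gamma=0$, $z_n=0$ ($n\ne0$). With $b=a$, the linearization of the equations with $n\ne0$ acts on the pairs $(z_n,\bar z_{-n})$, $n\ge1$, by
\begin{equation}\label{block}
\begin{pmatrix}m_n-2a^2&-a^2\\-a^2&m_{-n}-2a^2\end{pmatrix}.
\end{equation}
Since $m_{-n}<m_0=a^2$ and $\Im m_n>0$, the determinant has nonzero imaginary part.

For $a\le2$ and small $f$, the analytic implicit function theorem gives the $z_n$ in terms of $(b,f,\kappa)$, and uniqueness gives \eqref{equiv}. By Taylor expansion, each of $z_n$ and $g_n$ is then $b^{1-n}f^n$ times an analytic function of $(a^2,|f|^2,\kappa)$, where negative powers stand for powers of the conjugate. Divide the equation with $n=0$ by $b$. Its real part determines $\kappa$, because $m'>0$, and its imaginary part determines $\Gamma$.

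For $b=a\ge1$, substitute $z_n=a\tilde z_n$, $f=a^3\tilde f$, $\kappa=a^{-2}\tilde\kappa$, and divide by $a^3$. The coefficients are analytic in $a^{-2}\in[0,1]$. At $a^{-2}=0$ we have $a^{-2}m_0=\gamma^2/(2\tilde\kappa)$, and the rescaled matrix \eqref{block} is $-\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The same argument therefore applies for small $\tilde f$, uniformly on this compact interval. The two constructions agree where they overlap, and they give the estimates for $z_n$ and $\kappa$.

The real quartic form $\sum\bar z_ng_n$ is invariant under $z_n\mapsto e^{i(n-1)\alpha}z_n$. Hence $\sum(n-1)\Im(\bar z_ng_n)=0$, which by \eqref{profile} is the Manley--Rowe relation
\begin{equation}\label{MR}
\Gamma a^2=\sum_{n=2}^4(n-1)\,|z_n|^2\,\Im m_n.
\end{equation}
This gives the upper bounds for $\Gamma$. For the lower bound we compute $z_2$ to leading order in $f$, with $b=a$ and $\kappa=\kappa_0$. Put $s_n=a^2/(2a^2-m_{-n})\in[0,1)$. At first order,
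\[
z_{-1}=-s_1\bar z_1,\qquad\big(m_1-(2-s_1)a^2\big)z_1=f.
\]
At second order, the matrix \eqref{block} maps $(z_2,\bar z_{-2})$ to $az_1^2\,(1-2s_1,\ s_1^2-2s_1)$. Eliminating $\bar z_{-2}$ gives
\[
\big(m_2-(2-s_2)a^2\big)z_2=\big[\,1-2s_1+s_1s_2(2-s_1)\,\big]\,az_1^2.
\]
Convexity of $m$ gives $m_0-m_{-2}\le2(m_0-m_{-1})$, and so $s_2\ge s_1/(2-s_1)$. The bracket is therefore at least $(1-s_1)^2>0$. At $a^{-2}=0$ we have $s_1=s_2=\frac12$, whence $\tilde z_1=-\frac23\tilde f$ and $\tilde z_2=-\frac19\tilde f^2$ to leading order. By compactness $|z_2|\asymp a\epsilon^2$, and \eqref{MR} gives \eqref{gain}.
\end{proof}

Define the profile, its last component, and its residual by
\[
\Phi=\sum_{|n|\le4}z_n\be(\Omega_n),\qquad Z=\sum_{|n|\le4}z_n,\qquad F_0=i\Gamma b+\sum_{|n|>4}g_n.
\]
Let $\DD$ denote differentiation along the flow $\dot b=i\kappa^2b$, $\dot f=-i\omega f$. Then $i\DD z_n=\Omega_nz_n$, and
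\begin{equation}\label{Phieq}
i\DD\Phi=\LL\Phi+\big(g(Z)+f-F_0\big)\bz.
\end{equation}
For $|n|>4$, $g_n$ vanishes at $b=0$ and $|\partial_bg_n|\lesssim A^2\epsilon^5=\epsilon^4|f|/A$. Thus
\begin{equation}\label{F0}
F_0=\Gamma\big(ib+O(a|f|/A)\big),\qquad|\partial_bF_0|\lesssim\epsilon^4.
\end{equation}
At $b=0$ only $z_1$ survives, and $\Phi(0,f(t))$ is a harmonic solution.

\section{Runaway solutions and their power laws}\label{sec:runaway}

We say that a solution of \eqref{system} {\em runs away} if the following three relations hold, in the original variables, as $t\to\infty$:
\begin{gather}
\boxed{\ \lambda|z(t)|^2\sim(Kt)^{1/9},\qquad K=\frac{4\,\gamma^{10}\mu^2}{9\sqrt{2\omega}\,(\omega+2)(\omega+4)^2}\,,\ }\label{R1}\\[1ex]
u(x,t)=-\frac\lambda\gamma\,|z|^2z\,\Big[\exp\Big(-\frac{\gamma^2|x|}{2\lambda|z|^2}\Big)+o(1)\Big]
\quad\text{uniformly for bounded }|x|\,t^{-1/9},\label{R2}\\
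\frac1t\int_0^te^{i\omega t'}y(t')\,dt'\to B_0J.\label{R3}
\end{gather}
The last says that the amplitude transmitted at the incident frequency tends to that of the bare line.

\begin{theorem}\label{thm:runaway}
Let $E_0,\gamma,\lambda,J,\omega$ be any positive numbers, and fix any harmonic scattering solution of \eqref{system}. There is a nonempty open set of $w_0\in X$ such that the solution whose initial state is the harmonic one plus $w_0$ runs away.
\end{theorem}

We split the solution into a localized profile, an outgoing field, and a remainder of finite energy. The remainder is estimated over a period in which $A$ changes by a fixed small fraction, and the estimate is iterated. The outcome is Proposition~\ref{prop:trap}, on which both theorems rest.

\subsection{The outgoing field}

Let $\chi$ be smooth, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. For $L\ge1$ and $x>0$, put
\[
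\varphi_{k,L}(x)=k^{-4}\partial_x^4\big(\chi(x/L)e^{ikx}\big).
\]
This function vanishes for $x\le L$ and equals $e^{ikx}$ for $x\ge2L$. Let $S(t)$ be the Schr\"odinger propagator on $x>0$ with the Dirichlet condition. By odd reflection it acts also on such smooth functions of polynomial growth.

\begin{lemma}\label{lem:kernel}
For $k$ in a compact subset of $(0,\infty)$, $j\in\{0,1\}$ and $t>0$,
\[
\big|\partial_xS(t)\,\partial_k^j\varphi_{k,L}\,(0)\big|\lesssim L^{-1}(1+t)^{-7/2}.
\]
\end{lemma}

\begin{proof}
Since $S(t)\partial_x^4=-\partial_t^2S(t)$ on these functions, the quantity is a linear combination of the terms $\partial_t^2(t^{-3/2}I_l)$, $l=1,2$, with the oscillatory integrals
\[
I_l(t)=\int_0^\infty x^l\chi(x/L)\,e^{i(kx+x^2/4t)}\,dx.
\]
The phase has derivative $k+x/2t$, so each integration by parts gains a factor $O(x^{-1}\min(1,t))$ on $x\ge L$. Each application of $t\partial_t$ costs a factor $x^2/t$. Hence $(t\partial_t)^jI_l=O(L^{-n}\min(1,t)^n)$ for all $j$ and $n$.
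\end{proof}

For $1\le n\le4$ put $k_n=\sqrt{\Omega_n}$ and $y_n=\gamma z_n/(\Omega_n+2ik_n)$, and define
\[
\Phi^{\rm out}=\sum_{n=1}^4y_n\varphi_{k_n,1},\qquad\Psi=\Phi-\Phi^{\rm out},\qquad
\Theta=\sum_{n=1}^4\Theta_n,\quad\Theta_n=-y_n(\partial_x^2+\Omega_n)\varphi_{k_n,1}.
\]
Here a function on $x>0$ is extended evenly and given vanishing $y$ and $z$ components. The field of $\Psi$ decays exponentially, $\Theta$ is supported in $1\le|x|\le2$, and \eqref{Phieq} becomes
\begin{equation}\label{Psieq}
i\DD\Psi=\LL\Psi+\big(g(Z)+f-F_0\big)\bz+\Theta.
\end{equation}
Given a path $b(t)$, the outgoing field $V$ is defined for $x>0$ by
\begin{equation}\label{V}
iV_t=-V_{xx}-\Theta(b,f),\qquad V(0,t)=0,\qquad V(\cdot,0)=c\,\varphi_{k_1,L}.
\end{equation}
The number $c=\gamma Z_*/(\omega+2i\sqrt\omega)$ is the outgoing amplitude of $U_*$, and $L$ will be chosen later. The difference $V-ce^{-i\omega t}\varphi_{k_1,L}$ has zero initial value and a smooth source of fixed compact support. It therefore lies in $H^2\cap H^1_0$, and $U-V\in X$.

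\subsection{Decomposition of the solution}

For $w=(v,\eta,\zeta)\in X$, define an energy norm and a local norm adapted to the amplitude:
\begin{gather*}
\nn w^2=\|v_x\|^2+A^{-4}\|v\|^2+A^2|\zeta|^2,\qquad
\ell(w)=|\zeta|+A^{-2}\Big(|\eta|+\int\rho\,|v|\,dx\Big),\\
\rho(x)=A^{-2}(1+A^{-2}|x|)^{-3}+(1+|x|)^{-3}.
\end{gather*}
We say that $\FF=(\FF_u,\FF_y,\FF_z)$ has {\em size} $s$ if $|\FF_u|\le s\rho$, $|\FF_y|\le s$ and $|\FF_z|\le A^2s$. Then
\begin{equation}\label{pairing}
|(w,\FF)|\le A^2s\,\ell(w),\qquad\|v\|_\infty\lesssim A\nn w,\qquad\ell(w)\lesssim A^{-1}\nn w.
\end{equation}
Write $T_h=\partial_b\Psi[h]$ for $h\in\mathbb C$. The term of $\Psi$ with $n=0$ has a field of height $O(A^3)$ and width $\asymp A^2$. The other terms have height $O(A\epsilon^{|n|})$ and bounded width. By Lemma~\ref{lem:profile}, each $\partial_b$ gains a factor $A^{-1}$. Hence $\nn{T_h}\lesssim A|h|$ and $\nn{\Psi-Q_b}\lesssim\epsilon A^2$, and we have the following sizes, up to constants:
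\begin{equation}\label{sizes}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\partial_b^j\Psi&\partial_b(\Psi-Q_b)&(\LL+\kappa^2)\partial_b\Psi&\partial_b\Theta_n\\\hline
A^{5-j}&\epsilon A^4&1&\epsilon^n
\end{array}
\end{equation}
If $b=ae^{i\psi}$, the derivatives of $Q_b$ in the directions $e^{i\psi}$ and $ie^{i\psi}$ are $e^{i\psi}\bq_a$ and $ie^{i\psi}\bp_a$. An antisymmetric form on $\mathbb R^2$ is determined by one number, so
\begin{equation}\label{symp}
\ip{iT_{h'}}{T_h}=M\,(1+O(\epsilon))\,\ip{ih'}h.
\end{equation}

We decompose the solution as
\begin{equation}\label{decomp}
U=\Psi(b,f)+V+w,\qquad\ip{iw}{T_h}=0\quad\text{for all }h\in\mathbb C,
\end{equation}
and put $e(t)=\nn w/A$. Suppose that $U-V=\Psi(b',f)+w'$, with $\epsilon$ and $e'=\nn{w'}/A$ small. Divide the orthogonality conditions by $A^6$. By \eqref{pairing}--\eqref{symp}, the implicit function theorem applies with uniform constants. It gives $b$ as a smooth function of $U-V$ and $f$, with $|b-b'|+e\lesssim e'$. With this $b$, \eqref{V} is a semilinear equation with a locally Lipschitz source. So the decomposition exists, and depends continuously on the initial state, as long as $e$ and $\epsilon$ remain small. The function $b(t)$ is $C^1$, since $U-V$ is $C^1$ with values in $X^*$.

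Put $\beta=\dot b-i\kappa^2b$ and $F_1=-2V_x(0^+,t)$. By \eqref{main}, \eqref{Psieq} and \eqref{V},
\begin{equation}\label{weq}
i\dot w=\LL w+\big(g(Z+\zeta)-g(Z)\big)\bz+\FF,\qquad\FF=F_0\bz+F_1\by-iT_\beta.
\end{equation}
By \eqref{sizes}, the orthogonality conditions imply, with $\ell=\ell(w)$,
\begin{equation}\label{orth}
\big|\Re e^{-i\psi}(w,\bp_a)\big|+\big|\Im e^{-i\psi}(w,\bq_a)\big|\lesssim\epsilon A^6\ell.
\end{equation}

To find $\beta$, differentiate $\ip{iw}{T_h}=0$ with $h$ fixed. Up to a vector $T_{h'}$, which drops out, $\dot T_h$ equals $\partial_b(\DD\Psi)[h]+\partial_b^2\Psi[h,\beta]$. We use \eqref{Psieq} and the symmetry of the real-linear map $g'(Z)\zeta=2|Z|^2\zeta+Z^2\bar\zeta$. With
\[
N=g(Z+\zeta)-g(Z)-g'(Z)\zeta=2Z|\zeta|^2+\bar Z\zeta^2+|\zeta|^2\zeta,
\]
the result is
\begin{multline}\label{modulation}
\ip{iT_\beta}{T_h}=\ip{(N+F_0)\bz+F_1\by}{T_h}+\ip\zeta{\partial_bF_0[h]}\\
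-\ip w{\partial_b\Theta[h]}+\ip{iw}{\partial_b^2\Psi[h,\beta]}.
\end{multline}
The last term is $O(A^5\ell|\beta||h|)$ and can be absorbed. Therefore
\begin{equation}\label{beta}
A^6|\beta|\lesssim\epsilon^4a+A\ell^2+\epsilon A^2\ell+A^2|F_1|.
\end{equation}
The choice $h=ib$ gives more. By \eqref{equiv}, $\Theta_1$ does not depend on the phase of $b$, so $\partial_b\Theta_1[ib]=0$. Using \eqref{F0} and \eqref{beta} we obtain
\begin{equation}\label{drift}
\boxed{\ \frac{d}{dt}a^2=\frac{2\Gamma a^2}{M}+\Delta,\ }\qquad
A^6|\Delta|\lesssim\Big(\frac{|f|}A+\ell\Big)\epsilon^4a^2+A^2\big(\ell^2+\epsilon^2a\ell+a|F_1|\big).
\end{equation}
Finally, $V-\Phi^{\rm out}$ solves the Dirichlet problem with source $-i\partial_b\Phi^{\rm out}[\beta]$, and $\Phi^{\rm out}$ vanishes near $x=0$. Duhamel's formula and Lemma~\ref{lem:kernel} give
\begin{equation}\label{F1}
|F_1(t)|\lesssim\Big(\frac{|c|}L+\frac{|f|}{A(0)}\Big)(1+t)^{-7/2}+\int_0^t(1+t-t')^{-7/2}\,\epsilon(t')|\beta(t')|\,dt'.
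\end{equation}

\subsection{Local decay of the remainder}

The two conditions \eqref{orth} imply that $\Re\big[(w,\bp_a)\overline{(w,\bq_a)}\big]$ is small. This one condition does not involve the phase of $b$, and it suffices for decay. Norms of functions of $t$ or $\Omega$ are $L^2$ norms unless otherwise marked.

\begin{lemma}\label{lem:decay}
There is $\delta_0>0$ with the following property. Fix $a\ge0$ and $I=[t_-,t_+]$. Let $w$ be even, continuous on $I$ with values in the domain of $\LL$, and $C^1$ with values in $\HH$. Suppose that
\[
i\dot w=\LL w+(2a^2\zeta+R)\bz+\FF,\qquad|R|\le(a^2+\delta_0A^2)|\zeta|,
\]
where $\FF(t)$ has size $s(t)$. Suppose also that $p=A^{-6}(w,\bp_a)$ and $q=A^{-6}(w,\bq_a)$ satisfy $\Re(p\bar q)\le\delta_0\ell^2$. Then
\[
\|\ell\|_{L^2(I)}+\|\dot\eta\|_{L^2(I)}\lesssim Y:=A\Big(\sup_I\nn w+\|s\|_{L^2(I)}\Big).
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_0(a)\asymp A^{-2}$, and work on $x>0$.

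\step{The Fourier transform in time.}
Extend $w$ beyond the endpoints $t_\pm$ by
\[
e^{-\kappa^2|t-t_\pm|}\big(\eta(t_\pm)e^{-\kappa x},\ \eta(t_\pm),\ \zeta(t_\pm)\big).
\]
We have $|\eta(t_\pm)|+A^2|\zeta(t_\pm)|\lesssim Y$. So outside $I$ the equation holds with $R=0$, and both $\ell$ and $s$ are $O(\kappa Ye^{-\kappa^2|t-t_\pm|})$, which has norm $O(Y)$. The functions $\eta$ and $\zeta$ are continuous. At $t_\pm$ the field $v$ has jumps $v_\pm\in H_0^1$ with $\|v_\pm\|\|v_\pm'\|\lesssim Y^2$.

Norms are now taken over $\mathbb R$. Let $\hat w(\Omega)=(2\pi)^{-1/2}\int e^{i\Omega t}w\,dt$ and $k=\sqrt\Omega$. The sign $\approx$ will mean equality up to a function of $\Omega$ with norm $O(Y)$.

The function $v_D=\hat v-\hat\eta e^{ikx}$ vanishes at $x=0$ and solves $(\partial_x^2+\Omega)v_D=\Sigma$. Here $\Sigma$ is $\hat\FF_u$ plus constant multiples of $e^{i\Omega t_\pm}v_\pm$. With $\Sigma$ extended oddly,
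\[
\partial_xv_D(x)=\frac12\int_0^\infty e^{ikx'}\big[\Sigma(x-x')-\Sigma(x+x')\big]\,dx'.
\]
This is the resolvent formula for $0<\Im\Omega<\kappa^2$, and it passes to almost every real $\Omega$. By Minkowski's inequality the contribution of $\FF_u$ has norm $O(\|s\|)$. For the jumps we use the smoothing estimate (compare~\cite{KPV})
\[
\int_{\mathbb R}\Big|\int_0^\infty e^{ikx'}h(x')\,dx'\Big|^2d\Omega\lesssim\|h\|\|h'\|,\qquad h\in H_0^1(0,\infty).
\]
It follows from $|d\Omega|=2|k||dk|$, one integration by parts, and the boundedness of the Fourier and Laplace transforms on $L^2(0,\infty)$. Hence $\|\partial_xv_D(x,\cdot)\|\lesssim Y$ for every $x\ge0$, and $\|v_D(x,\cdot)\|\lesssim xY$. Since $\int x\rho\,dx\lesssim A^2$, we get the first of the relations
\begin{equation}\label{d1}
\|\ell\|\lesssim\|\zeta\|+\kappa\|\eta\|+Y,\qquad(\Omega+2ik)\hat\eta\approx\gamma\hat\zeta.
\end{equation}
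The second is the equation of the point mass. As $|\Omega+2ik|\ge\max(|\Omega|,|k|)$, it gives
\begin{equation}\label{d2}
\|\dot\eta\|+\|k\hat\eta\|\lesssim\|\ell\|+Y.
\end{equation}

\step{Case $\Omega>0$.}
On $I$, the quantity
\[
w_k=\eta+\int_0^\infty(2\cos kx-k\sin kx)\,v\,dx=\int_0^\infty(2v-v_x)\cos kx\,dx
\]
satisfies
\[
i\dot w_k=k^2w_k+\gamma\zeta+\FF_y+\int_0^\infty(2\cos kx-k\sin kx)\,\FF_u\,dx.
\]
Multiply by $e^{ik^2t}$, integrate over $I$, and take the norm over $0<\Omega<\Lambda A^2$, where $\Lambda\ge1$. By Plancherel's theorem for the cosine transform, the endpoint terms have squared norm
\[
O\big(\|v\|\|v_x\|+\sqrt\Lambda\,A\|v_x\|^2\big)=O(\sqrt\Lambda\,Y^2).
\]
The force contributes a norm $O(\sqrt\Lambda\,A\|s\|_{L^2(I)})$, and the part of $\zeta$ outside $I$ has norm $O(Y)$. For $\Omega>\Lambda A^2$ we use $\|\dot\zeta\|\lesssim A^2(\|\ell\|+Y)$. Altogether,
\begin{equation}\label{d3}
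\|\hat\zeta\|_{L^2(0,\infty)}\lesssim P:=\Lambda^{-1}\|\ell\|+\sqrt\Lambda\,Y.
\end{equation}

\step{Case $\Omega<0$.}
The resonator equation is $(\Omega-E_0-2a^2)\hat\zeta=\gamma\hat\eta+\hat R+\hat\FF_z$. For small $\delta_0$ it gives
\[
\|\hat\zeta\|_{L^2(-\infty,0)}\le\tfrac34\|\zeta\|+O(\kappa\|\eta\|+Y).
\]
Together with \eqref{d1} and \eqref{d3}, this yields
\begin{equation}\label{d4}
\|\ell\|\lesssim\kappa\|\eta\|+P.
\end{equation}

\step{Use of orthogonality.}
By \eqref{d1} and the bound on $v_D$, we have $\hat p\approx-\alpha_p\kappa\hat\eta$ and $\hat q\approx-\alpha_q\kappa\hat\eta$, where
\[
\kappa A^6\alpha_q=\frac{\gamma}{\kappa^2+2\kappa}\Big(c_1+2\int_0^\infty(c_1+c_2\kappa x)e^{(ik-\kappa)x}\,dx\Big)-\frac{\Omega+2ik}\gamma
\]
and $\alpha_p$ is the same expression with $(c_1,c_2)=(1,0)$. For $\Omega\le0$ every term is nonnegative, so that $\alpha_q\ge\alpha_p\gtrsim\kappa/(\kappa+|k|)$. For $0\le k\le\kappa$, both symbols differ by $O(k/\kappa)$ from their values at $0$, which are $\asymp1$. Hence, for some $c_0>0$,
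\[
\Re(\alpha_p\bar\alpha_q)\gtrsim\frac{\kappa^2}{\kappa^2+|\Omega|}\qquad(\Omega\le c_0\kappa^2).
\]
On $\Omega>c_0\kappa^2$, the functions $\kappa\hat\eta$, $\hat p$ and $\hat q$ have norm $O(P)$ by \eqref{d1} and \eqref{d3}. Also $|p|+|q|\lesssim\ell$. Applying Plancherel's theorem to $\Re\int p\bar q\,dt$, we find
\[
\int\frac{\kappa^4|\hat\eta|^2}{\kappa^2+|\Omega|}\,d\Omega\lesssim\delta_0\|\ell\|^2+P^2+Y\|\ell\|.
\]
By \eqref{d2}, $\int(\kappa^2+|\Omega|)|\hat\eta|^2\,d\Omega\lesssim(\|\ell\|+Y)^2$. The product of these two integrals is at least $\kappa^4\|\eta\|^4$, so \eqref{d4} gives
\[
\|\ell\|^4\lesssim\big(\delta_0\|\ell\|^2+P^2+Y\|\ell\|\big)\big(\|\ell\|+Y\big)^2+P^4.
\]
The constant depends neither on $\Lambda$ nor on $\delta_0$. Taking $\Lambda$ large and $\delta_0$ small gives $\|\ell\|\lesssim Y$, and \eqref{d2} then bounds $\dot\eta$.
\end{proof}

\subsection{One step of growth}\label{subsec:step}

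We choose three small constants in order: first $\delta\ll\delta_0$, then $\theta_*\ll\delta^2$, and then $\nu_0\ll\theta_*$. Assume that
\begin{equation}\label{initial}
\frac{|f|}{A(0)}+\frac{|c|}L+e(0)\le\nu_0.
\end{equation}
In this subsection and the next, we suppose that $e\le\theta_*$ and $A\ge A(0)/2$ on $[0,t_+]$, and that
\[
|A(t)-A(t_-)|\le\delta A(t_-)\qquad\text{on }I=[t_-,t_+].
\]
In estimates on $I$ we may then treat $A$ and $\epsilon$ as constants. Norms are taken over $I$. Put
\[
\nu=\nu_0\frac{A(0)}{A(t_-)},\qquad\theta=\nu+\sup_Ie,\qquad\text{so that}\qquad\epsilon A^2=\frac{|f|}A\lesssim\nu,\quad\ell\lesssim\theta.
\]
We may assume that $U-U_*$ lies in the domain of $\LL$. Indeed $b$, $\beta$ and $w$ depend continuously on the initial state, and the proofs are unaffected if the hypotheses are relaxed by a factor $2$.

\begin{lemma}\label{lem:step}
With $r=\epsilon^4a+|F_1|+A^2|\beta|$, one has
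\[
\|\ell\|+\|\dot\eta\|\lesssim A^2\theta,\qquad\|\epsilon^2a\|\lesssim A^4,\qquad\|r\|\lesssim\nu+\theta^2,\qquad\int_I|\Delta|\,dt\lesssim A^2\theta.
\]
Moreover $A^4|\beta|\le1$ on $[0,t_+]$.
\end{lemma}

\begin{proof}
Taking suprema in \eqref{beta} and \eqref{F1} gives $A^4|\beta|\lesssim\theta_*$, which proves the last claim. In particular $|\dot a|\le1$, so $A(t_-)\le A(t')(1+t-t')$ for $t'\le t_-\le t$. Using this in \eqref{F1} we get, on $I$,
\begin{equation}\label{F1I}
|F_1(t)|\lesssim\nu\,(1+t-t_-)^{-3/2}+\epsilon\int_{t_-}^t(1+t-t')^{-7/2}|\beta(t')|\,dt'.
\end{equation}
Thus $\|F_1\|\lesssim\nu+\epsilon\|\beta\|$. Define $G$ by $\|\epsilon^2a\|=A^4G$. The force in \eqref{weq} has size $O(s)$ with $s=A^{-2}\epsilon^4a+|F_1|+A^4|\beta|$, and \eqref{beta} gives
\begin{equation}\label{snorm}
\|s\|\lesssim\nu(1+G)+\theta A^{-1}\|\ell\|.
\end{equation}
Apply Lemma~\ref{lem:decay} with the amplitude frozen at $a(t_-)$. The bound on $R$ holds because $|Z|^2=a(t_-)^2+O((\delta+\epsilon)A^2)$ and $|N|\lesssim A\theta|\zeta|$. The bound on $\Re(p\bar q)$ follows from \eqref{orth}, since freezing changes $\bp_a$ and $\bq_a$ by vectors of size $O(\delta A^4)$. After absorbing the term $\theta\|\ell\|$,
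\[
\|\ell\|+\|\dot\eta\|\lesssim A^2\theta(1+G).
\]

Next insert \eqref{beta} into \eqref{F1I}. The function $|F_1|$ reappears on the right under a convolution of norm $O(\epsilon)$. Summing the Neumann series gives $|F_1|\le F'+F''$, with
\[
\|F'\|_{L^1}\lesssim\nu+\epsilon\|\ell\|^2,\qquad\|F''\|\lesssim\epsilon^2\big(\epsilon A^4G+\|\ell\|\big).
\]
Now \eqref{drift} and the Cauchy--Schwarz inequality give
\[
\int_I|\Delta|\,dt\lesssim\theta A^2G^2+A^{-4}\|\ell\|^2+G\|\ell\|+\nu\lesssim A^2\theta(1+G^2).
\]
By \eqref{mass} and \eqref{gain}, $\int_I2\Gamma a^2M^{-1}dt\asymp A^2G^2$, whereas $a^2$ changes on $I$ by $O(A^2)$. Hence $G^2\lesssim1+\theta G^2$, and so $G\lesssim1$. Finally \eqref{snorm} gives $A^4\|\beta\|\lesssim\nu+A\theta^2$. Then $\|F_1\|\lesssim\nu$, and the bound on $r$ follows.
\end{proof}

\subsection{The energy of the remainder}

Define
\[
\EE=\ip{(\LL+\kappa^2)w}w+\mathcal B,\qquad
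\mathcal B=\tfrac12|Z+\zeta|^4-\tfrac12|Z|^4-2\ip{g(Z)}\zeta.
\]

\begin{lemma}\label{lem:energy}
One has $\EE\asymp\nn w^2$ and $\EE(t_+)\le\EE(t_-)+CA^2(\theta^3+\nu\theta)$.
\end{lemma}

\begin{proof}
The upper bound on $\EE$ follows from \eqref{pairing}. Since $\mathcal B=\ip{g'(Z)\zeta}\zeta+O(A|\zeta|^3)$,
\[
\EE\ge\mathcal Q(w)-C\theta\nn w^2,\qquad\mathcal Q(w)=\ip{(\LL+\kappa_0^2)w}w+a^2|\zeta|^2.
\]
The vector $\bp_a$ lies in the null space of the form $\mathcal Q$. Write $w=d\,\bp_a+w^0$, where $w^0=(v^0,0,\zeta^0)$. Then
\[
\mathcal Q(w)=\mathcal Q(w^0)=\|v^0_x\|^2+\kappa_0^2\|v^0\|^2+(E_0+\kappa_0^2+a^2)|\zeta^0|^2\asymp\nn{w^0}^2.
\]
By \eqref{mass} and \eqref{orth}, $|d|\lesssim\ell(w^0)+\epsilon\ell(w)$. As $\nn{\bp_a}\lesssim A$, it follows that $\nn w\lesssim\nn{w^0}$. This proves the first claim.

Put $D=\partial_t-i\kappa^2$ and $\GG=(\LL+\kappa^2)w+(g(Z+\zeta)-g(Z))\bz$, so that $iDw=\GG+\FF$. Because $\EE$ is invariant under a common rotation of $w$ and $Z$,
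\begin{equation}\label{Edot}
\dot\EE=\frac{d\kappa^2}{dt}\|w\|^2-2\ip\GG{i\FF}+2\ip N{DZ}.
\end{equation}
We have $-\partial\kappa^2/\partial(a^2)\asymp A^{-6}$, $\Gamma\ge0$ and $\|w\|^2\lesssim A^6\theta^2$. By \eqref{drift} the first term is at most $C\theta^2|\Delta|$, whose integral is $O(A^2\theta^3)$.

Put $\tilde\ell=\ell+|\dot\eta|$. Call a function on $I$ {\em negligible} if it has the form $\dot h_1+h_2$ with
\[
|h_1|\lesssim\nu\theta,\qquad|h_2|\lesssim\theta A^{-2}\tilde\ell^2+r\tilde\ell+r^2.
\]
By Lemma~\ref{lem:step}, its integral is $O(A^2(\theta^3+\nu\theta))$. It remains to show that the last two terms of \eqref{Edot} are negligible.

\step{The force.}
We have $\ip\GG{i\FF}=\ip\GG{T_\beta}+\ip{\GG_y}{iF_1}+\ip{\GG_z}{iF_0}$, and $|\FF_y|+|\FF_z|\lesssim r$. By \eqref{sizes}, the first term is $O(A^2|\beta|\ell)$. The second is $O(r\tilde\ell+r^2)$, since $\GG_y=iD\eta-\FF_y$. The third equals
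\[
\ip{D\zeta}{F_0}+O(r^2)=\frac d{dt}\ip\zeta{F_0}-\ip\zeta{DF_0}+O(r^2),
\]
with $|F_0|\lesssim\nu$ and $|DF_0|\lesssim\epsilon^4(a+|\beta|)\lesssim r$. All three are negligible.

\step{The oscillation of the profile.}
We have $DZ=\partial_bZ[\beta]-i(\omega+\kappa^2)\sum nz_n$. Keeping only $n=\pm1$, and replacing $Z$ by $b$ in $N$, gives
\begin{equation}\label{osc}
\ip N{DZ}=\ip{2b|\zeta|^2+\bar b\zeta^2}{-i(\omega+\kappa^2)(z_1-z_{-1})}
+O\big(A\ell^2|\beta|+A^2\epsilon^2\ell^2+A\epsilon\ell^3\big).
\end{equation}
The error is negligible. The main term is $O(\nu\ell^2)$, which is negligible if $a(t_-)\le1$. For larger amplitudes we must use its oscillation.

Suppose then that $a(t_-)>1$, and freeze $A=A(t_-)$. Write $b=ae^{i\psi}$, and define real variables by
\[
e^{-i\psi}\zeta=\xi_1+i\xi_2,\qquad A^{-2}e^{-i\psi}\eta=\eta_1+i\eta_2,\qquad\tau=\psi-\arg f.
\]
Then $|\dot\psi|\lesssim A^{-4}$ and $\dot\tau=\omega+\kappa^2+O(|\beta|)$. Call $\sigma=\Re(\Xi(a)e^{i\tau})$ {\em admissible} if $|\Xi|+|\Xi'|\lesssim|f|/A$. An admissible $\sigma$ satisfies $|\dot\sigma|\lesssim|f|/A$, and $\sigma=\dot\sigma_1+O(|\beta|)$ for another admissible $\sigma_1$. Write $h\equiv0$ if $\sigma h$ is negligible for every admissible $\sigma$. By \eqref{equiv}, the main term of \eqref{osc} is a sum of products $\sigma\xi_i\xi_j$ with $\sigma$ admissible. So it suffices to prove that $\xi_i\xi_j\equiv0$.

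Put $\ell_1=A^{-2}\ell+A^{-1}\ell^2+r$. Each of the following implies $h\equiv0$, the first directly and the others after an integration by parts:
\begin{itemize}
\item[(i)] $h=O(\ell\ell_1+A^{-2}\tilde\ell^2)$;
\item[(ii)] $h=A^{-2}\dot h_1$ with $h_1=O(\ell^2)$;
\item[(iii)] $h=O(\ell^2)$ and $\dot h=O(A^{-2}\tilde\ell^2+r\ell)$.
\end{itemize}
The relation $h\equiv0$ is preserved under multiplication or division by $\alpha_1=(E_0+3a^2)/A^2$ and $\alpha_2=(E_0+a^2)/A^2$. We have $\dot\eta_j=O(A^{-2}\tilde\ell)$, and \eqref{weq} gives
\[
A^{-2}\dot\xi_1=\alpha_2\xi_2+\gamma\eta_2+O(\ell_1),\qquad
A^{-2}\dot\xi_2=-\alpha_1\xi_1-\gamma\eta_1+O(\ell_1).
\]
By (iii), $\eta_i\eta_j\equiv0$. Now apply (ii) and (i) with $h_1$ equal to $\xi_i\eta_j$, then $\xi_1^2$, then $\xi_1\xi_2$. This gives in turn
\[
\xi_i\eta_j\equiv0\ \ \text{for all }i,j,\qquad\xi_1\xi_2\equiv0,\qquad\alpha_1\xi_1^2-\alpha_2\xi_2^2\equiv0.
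\]
The remaining relation comes from the energy of the resonator,
\begin{align*}
H&=A^{-2}\big[(E_0+\kappa^2)|\zeta|^2+2\gamma\ip\eta\zeta+\mathcal B\big]\\
&=\alpha_1\xi_1^2+\alpha_2\xi_2^2+2\gamma(\xi_1\eta_1+\xi_2\eta_2)+O(\ell\ell_1).
\end{align*}
As in \eqref{Edot}, and because $|\GG_z|\lesssim A^2\ell$,
\[
A^2\dot H=\frac{d\kappa^2}{dt}|\zeta|^2-2\ip{\GG_z}{i\FF_z}+2\gamma\ip{D\eta}\zeta+2\ip N{DZ}=O(\tilde\ell^2+A^2r\ell).
\]
So $H\equiv0$ by (iii), and hence $\alpha_1\xi_1^2+\alpha_2\xi_2^2\equiv0$. Thus $\xi_1^2\equiv0$ and $\xi_2^2\equiv0$.
\end{proof}

\subsection{Proof of the power laws}

\begin{prop}\label{prop:trap}
If \eqref{initial} holds, the decomposition \eqref{decomp} persists for all $t\ge0$, and one of the following occurs.

\noindent{\bfseries a.}\ One has $a(0)<1$ and $|z(t)|\le1$ for all $t\ge0$. As $t\to\infty$, $b\to0$, $\zeta\to0$, and $v\to0$ locally uniformly.

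\noindent{\bfseries b.}\ The solution runs away.
\end{prop}

\begin{proof}
Put $t_0=0$ and $A_j=A(t_j)$, where $t_{j+1}$ is the first time after $t_j$ at which $|A-A_j|=\delta A_j$. We argue on the maximal time interval on which $e\le\theta_*$. Let $\nu_j$ and $\theta_j$ be the values of $\nu$ and $\theta$ for the step that begins at $t_j$.

By \eqref{drift} and Lemma~\ref{lem:step}, throughout this step
\begin{equation}\label{monotone}
a(t)^2\ge a(t_j)^2-C\theta_*A_j^2.
\end{equation}
Since $\theta_*\ll\delta^2$, every completed step is upward. Hence $A_j=(1+\delta)^jA(0)$ and $\nu_j=(1+\delta)^{-j}\nu_0$, and the hypothesis $A\ge A(0)/2$ persists.

Let $\EE_j=\EE(t_j)/A_j^2$. Lemma~\ref{lem:energy}, applied to the intervals $[t_j,t]$, gives $\theta_j^2\lesssim\EE_j+\nu_j^2$. For small $\theta_*$ it then gives
\[
(1+\delta)^2\EE_{j+1}\le\EE_j+C(\theta_j^3+\nu_j\theta_j)\le(1+\delta)\EE_j+C'\nu_j^2.
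\]
It follows that $\EE_j\lesssim\nu_0^2(1+\delta)^{-j}$, and so
\begin{equation}\label{thetaj}
\theta_j\lesssim\nu_0(1+\delta)^{-j/2},
\end{equation}
with a constant independent of $\theta_*$. As $\nu_0\ll\theta_*$, the function $e$ never reaches $\theta_*$. Because $|\dot a|\le1$, the times $t_j$ cannot accumulate, and the decomposition is global.

\step{Case $t_{j+1}=\infty$ for some $j$.}
By Lemma~\ref{lem:step}, $a$ and $\ell$ are square integrable on $[t_j,\infty)$. Both are uniformly continuous, the second because $w$ is bounded in $X$ and $\dot w$ in $X^*$. So both tend to zero. With the bound in $X$, this gives local uniform convergence of $v$. Letting $t\to\infty$ in \eqref{monotone} shows that $a(t_j)<\delta$. Hence $j=0$ and $a\le3\delta$ at all times, and (a) holds.

\step{Case $t_j<\infty$ for all $j$.}
Now $a\to\infty$ and $e\to0$. Multiplying \eqref{drift} by $9a^{16}$ gives
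\[
\frac d{dt}a^{18}=\frac{18\,\Gamma a^{18}}M+9a^{16}\Delta.
\]
By \eqref{Imm}, \eqref{mass}, \eqref{gain} and $|f|^2=4\gamma^2\mu/(\omega+4)$, the first term tends to
\[
\frac{\gamma^4|f|^4\Im m(2\omega)}{36}=K.
\]
For $t\in[t_j,t_{j+1}]$, Lemma~\ref{lem:step} bounds the integral of the second term over $[0,t]$ by $C\sum_{i\le j}\theta_iA_i^{18}$. By \eqref{thetaj} this is $o(a^{18})$. Hence $a^{18}\sim Kt$. Since $z-b\to0$, this is \eqref{R1}.

The kernel of $S(t)$ is bounded by a constant times
\begin{equation}\label{kernel}
\min(t^{-1/2},\,xx't^{-3/2}).
\end{equation}
The source of $V-ce^{-i\omega t}\varphi_{k_1,L}$ is bounded and has fixed compact support, so $V=O(1+|x|^{1/2})$ uniformly in time. Also $\|v\|_\infty=o(A^2)$, and the terms of $\Psi$ with $n\ne0$ tend to zero. For $|x|=O(A^2)$ the field is therefore $y_0e^{-\kappa|x|}+o(A^2)$, where
\[
y_0=-\frac{\gamma b}{\kappa^2+2\kappa}\sim-\frac{a^2b}\gamma.
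\]
This proves \eqref{R2}.

For \eqref{R3} we must show that the time average of $e^{i\omega t}(y_0+\eta)$ tends to zero. By Lemma~\ref{lem:step}, $\int_0^t|\eta|^2dt'\lesssim A^8=o(t)$. Furthermore
\[
e^{i\omega t}y_0=\frac d{dt}\,\frac{e^{i\omega t}y_0}{i(\omega+\kappa^2)}+O(A^2|\beta|),
\]
in which $y_0=o(t)$ and $A^2|\beta|\le A^{-2}\to0$. Thus (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runaway}]
Choose $L$ and $|b'|$ large. The state $\Psi(b',f(0))+c\varphi_{k_1,L}$ belongs to $U_*(0)+X$. Every state whose even part is sufficiently close to it in $X$ has a decomposition that satisfies \eqref{initial} with $a(0)>1$. This excludes alternative (a) of Proposition~\ref{prop:trap}.
\end{proof}

\section{The fate of perturbed harmonic solutions}\label{sec:fate}

When $\mu$ is small, the profile exists for every $b$. It then joins the harmonic solution, at $b=0$, to infinity. The next theorem describes the dynamics in a neighborhood of this whole family.

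\begin{theorem}\label{thm:fate}
Let $E_0,\gamma,\omega>0$. There are $\mu_0,r_0>0$ such that, for $0<\mu<\mu_0$, system \eqref{system} has a unique harmonic scattering solution $(u_*,y_*,z_*)$ and the following holds. Let $(u,y,z)$ be the solution whose initial state is the harmonic one plus $w_0\in X$, and let
\[
\mathcal O=\Big\{w_0\in X:\ \inf_{b\in\mathbb C}\big\|\sqrt\lambda\,w_0-Q_b\big\|_X<r_0\Big\}.
\]
{\bfseries 1.}\ If $w_0\in\mathcal O$, then either the solution runs away, or else $z-z_*\to0$ and $u-u_*\to0$ locally uniformly as $t\to\infty$.

\smallskip\noindent
{\bfseries 2.}\ The $w_0\in\mathcal O$ for which the solution runs away form an open dense subset of $\mathcal O$.

\smallskip\noindent
{\bfseries 3.}\ The set of all $w_0\in X$ for which $z-z_*\to0$ is of the first Baire category in $X$.
\end{theorem}

The set $\mathcal O$ contains the ball of radius $r_0/\sqrt\lambda$ about the origin. For a fixed incident wave, the theorem therefore covers any prescribed bounded set of perturbations once $\lambda$ is small enough.

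\subsection{The unstable zero}\label{subsec:zero}

Uniqueness of the harmonic solution was noted after \eqref{harmonic}. For $\Im\xi>0$, the Fourier--Laplace transform of the linearization about it has the matrix
\[
\mathcal M(\xi)=\begin{pmatrix}m(\omega+\xi)-2|Z_*|^2&-Z_*^2\\[0.5ex]-\bar Z_*^2&\overline{m(\omega-\bar\xi)}-2|Z_*|^2\end{pmatrix}.
\]
The function $m$ continues analytically from the upper half plane across each open half of the real axis. For $\Omega=\omega-\xi$ near $-\kappa_0(0)^2$, the equation $\det\mathcal M=0$ reads
\[
m(\Omega)-2|Z_*|^2=\frac{|Z_*|^4}{m(2\omega-\Omega)-2|Z_*|^2}.
\]
For small $\mu$ the implicit function theorem gives a root $\Omega=-\kappa_0(0)^2+O(|Z_*|^2)$. By \eqref{Imm}, the right side has negative imaginary part there. Since $m$ is real with $m'>0$ on the negative axis, $\Im\Omega<0$. Thus $\det\mathcal M$ has a zero $\xi_*$ with $\Im\xi_*>0$.

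This zero is missed in \cite[\S4.4]{SV}, where the lowest response is found to be linearly stable. In the Laplace variable $s$ of that work, it lies near $\pm i\omega$ when $\gamma$ is small. The factor $\omega-E_0+is$ of the determinant is there replaced by $E_0$ as $s\to i\omega$, whereas its limit is $-E_0$. The change of sign moves the zero off the physical sheet.

\subsection{Proof of the dichotomy}

\step{Part 1.}
Take $L=1$, and note that $|c|+|Z_*|\lesssim|f|$. If $w_0\in\mathcal O$, then for some $b'$
\[
A^{-1}\nn{U(0)-V(0)-\Psi(b',f(0))}\lesssim r_0+|f|.
\]
So \eqref{initial} holds when $r_0$ and $\mu_0$ are small, and Proposition~\ref{prop:trap} applies. In its case (a), $\Psi(b,f)-\Psi(0,f)\to0$. The field $V-\Phi^{\rm out}(0,f)$ has zero initial value and the source $\Theta(0,f)-\Theta(b,f)$, which tends to zero. Since \eqref{kernel} is integrable in $t$, this field tends to zero locally uniformly. As $\Phi(0,f)=U_*$, the solution converges to the harmonic one.

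\step{Part 3.}
Constants here may depend on $\mu$. For $\varepsilon>0$, let $\mathcal S$ be the closed set of $w_0$ for which $|z-Z_*e^{-i\omega t}|\le\varepsilon$ for all $t\ge0$. A convergent solution belongs to $\mathcal S$ after a whole number of periods, and the period map is a homeomorphism of $X$. So it suffices to show that $\mathcal S$ has empty interior for some $\varepsilon$.

Take two solutions in $\mathcal S$ whose initial states differ only in the resonator, and put $d(t)=e^{i\omega t}(z-z')$. This function is bounded. With $\hat d(\xi)=\int_0^\infty e^{i\xi t}d\,dt$, elimination of the line gives
\[
\mathcal M(\xi)\begin{pmatrix}\hat d\\\hat{\bar d}\end{pmatrix}
=\begin{pmatrix}i\,d(0)\\-i\,\overline{d(0)}\end{pmatrix}+\begin{pmatrix}\hat h\\\hat{\bar h}\end{pmatrix},
\qquad|h(t)|\lesssim\varepsilon|d(t)|.
\]
Choose a line $\Im\xi=s_0\in(0,\Im\xi_*)$ that contains no zero of $\det\mathcal M$. On it $\mathcal M^{-1}=O((1+|\xi|)^{-1})$. For small $\varepsilon$, Plancherel's theorem gives $\|e^{-s_0t}d\|\lesssim|d(0)|$. Hence $\hat h(\xi_*)$ and $\hat{\bar h}(\xi_*)$ are $O(\varepsilon|d(0)|)$. Applying a left null vector $(l_1,l_2)\ne0$ of $\mathcal M(\xi_*)$, we obtain
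\[
\big|l_1d(0)-l_2\overline{d(0)}\big|\lesssim\varepsilon|d(0)|.
\]
For a suitable phase of $d(0)$ the left side equals $(|l_1|+|l_2|)|d(0)|$. If $\varepsilon$ is small, this forces $d(0)=0$. So every line in $X$ with that direction meets $\mathcal S$ at most once, and $\mathcal S$ has empty interior.

\step{Part 2.}
By Proposition~\ref{prop:trap}, a solution with $w_0\in\mathcal O$ runs away exactly when the last component of $U$ exceeds $1$ in modulus at some time. This is an open condition. It holds on a dense set by parts 1 and 3 and Baire's theorem. \qed

\section{Discussion of radiation damping and friction}

Coupling to a continuum is often modeled by friction. For the Kerr oscillator the resulting equation is
\[
i\dot z=(E_0-i\alpha)z+|z|^2z+f(t).
\]
If $\alpha>0$, every solution satisfies $\limsup|z|\le|f|/\alpha$. If $\alpha=0$, every solution is still bounded, because $(E_0-\omega)|z|^2+\frac12|z|^4+2\Re(\bar fz)$ is conserved. The resonator also remains bounded in \eqref{system} when $\lambda=0$. Thus attaching the nonlinear oscillator to a line into which it can radiate makes its response unbounded. What friction does not reproduce is the edge of the continuous spectrum. Frequencies below the edge are not damped at all, and in \eqref{MR} every term that could represent a loss is absent.

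The exponent can be read from the scales in the proof. At amplitude $a$, the trapped field has height $a^3$ and width $a^2$, and hence mass $a^8$. The resonator is far out of tune, so its response at frequency $\omega$ is of order $a^{-2}$, and that near $2\omega$ is of order $a^{-5}$. The trapped mass grows at the rate at which the latter is radiated. This gives $\frac d{dt}a^8\asymp a^{-10}$, or $a^{18}\asymp t$. The same detuning accounts for the loss of the Fano anomaly in \eqref{R3}.

The growth is very slow at weak coupling, since $K$ is proportional to $\gamma^{10}\mu^2$. For the values $\gamma=0.3$ and $\mu=0.0035$ used in \cite{SV}, with $\omega=4$, one finds $K\approx3\times10^{-14}$. Our results are therefore consistent with the use of harmonic solutions over long finite times.

Two questions remain. When there are three harmonic solutions, Theorem~\ref{thm:runaway} shows that an open set of runaway solutions coexists with them, but we have not determined the fate of small perturbations of each. Also, for small $\mu$, Theorem~\ref{thm:fate} shows that convergence to the harmonic state is exceptional in all of $X$, but it identifies the alternative only in $\mathcal O$.

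\end{document}
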